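# On the Second-Order Power of Two-Variable Team Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück proved that FO²(∼), two-variable logic with team semantics and Boolean negation, is decidable. We determine what happens when dependency atoms are added.

First, on infinite structures with unary and binary predicates, two-variable team logic TL² is as expressive as full second-order logic. On all such structures, finite ones included, it contains monadic second-order logic. No auxiliary symbols are needed.

Second, we prove a dichotomy for domain-independent first-order dependencies. Either a dependency adds nothing to FO²(∼) on finite structures, or it makes satisfiability and validity as hard as for second-order logic.

Third, validity of two-variable dependence logic, which has no Boolean negation, is equivalent to second-order validity. This answers a question of Kontinen, Kuusisto, Lohmann and Virtema.

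*2012 ACM Subject Classification:* Theory of computation → Logic; Higher order logic; Finite model theory

## 1 Introduction

Allowing only two variables is among the most reliable ways of making a logic decidable. Satisfiability of FO² is NEXPTIME-complete [6], and it remains so with counting quantifiers [15].

In team semantics [10], formulas are evaluated on sets of assignments. Väänänen's dependence logic D adds atoms for functional dependence, and team logic TL also adds a Boolean negation ∼. On sentences, D has the power of existential second-order logic, and TL that of full second-order logic SO [13, 18].

The two-variable fragments appear much weaker. Kontinen, Kuusisto, Lohmann and Virtema [11] showed that satisfiability of D² is NEXPTIME-complete. They asked for the complexity of validity in D² and in two-variable independence-friendly logic IF². Validity of D² was later shown to be undecidable [12]. Lück [14] proved that FO²(∼), which has negation but no dependency atoms, is decidable and complete for TOWER(poly). For validity of D², and for both decision problems of TL², his survey of the known results lists only hardness for the first level of the arithmetical hierarchy.

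Two questions remain. How much second-order power survives the restriction to two variables? And which atoms can be added to FO²(∼) without losing decidability?

We show that on infinite structures all of the power survives. Every SO-sentence with unary and binary predicates is equivalent there to a TL²-sentence over the same vocabulary (Theorem 3.8). On arbitrary structures, TL² contains monadic second-order logic MSO, and hence first-order logic with any number of variables.

We then show that FO²(∼) is maximal. Suppose that a domain-independent dependency can distinguish two finite teams that agree on whether they contain an assignment with $x=y$ and on whether they contain one with $x\ne y$. Then adding it makes the logic as hard as SO. Every other domain-independent dependency is already definable in FO²(∼) on finite structures (Theorem 4.3).

Finally, validity of D² and of IF² is equivalent to validity of SO (Theorem 5.4 and Corollary 5.5). Thus D² has an elementary satisfiability problem, while its validity problem is as hard as that of dependence logic with unboundedly many variables.

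| Logic | Satisfiability | Validity | References |
|---|---|---|---|
| FO² | NEXPTIME | co-NEXPTIME | [6] |
| FO²(∼) | TOWER(poly) | TOWER(poly) | [14] |
| D² | NEXPTIME | **SO** | [11], Theorem 5.4 |
| IF² | $\Pi^0_1$ | **SO** | [11], Corollary 5.5 |
| TL² | **SO** | **SO** | Corollary 3.9 |
| FO²(∼,𝒟), 𝒟 non-trivial | **SO** | **SO** | Theorem 4.3 |

*Table 1: Completeness results for two-variable logics. Bold entries are new.*

Several ideas come from earlier work. Simulating quantifiers by passing to subteams is familiar from propositional team logic [8]. Marking elements by attaching many edges to them is used in separation logic [2, 3], where two variables suffice for weak second-order logic on heaps. Reducing SO to a single power set axiom goes back to Hintikka [9]. The closest classification of atoms known to us is Galliani's [4], which concerns first-order expressibility with unboundedly many variables and with ∼ applied only to atoms and literals.

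**Organization.** Section 2 fixes notation. Section 3 translates SO into TL². Section 4 proves the dichotomy, and Section 5 treats D².

## 2 Preliminaries

We work in ZFC. Unless stated otherwise, a vocabulary consists of equality and of unary and binary predicates. The universe of a structure $\mathcal A$ is $A$.

### Two-variable team logic

We identify a team with domain $\{x,y\}$ with a relation $X\subseteq A^2$. Its elements are *cells*, and a cell $(a,a)$ is a *loop*. The *row* with index $a$ is $X\cap(\{a\}\times A)$, and the *column* with index $a$ is $X\cap(A\times\{a\})$. Rows and columns are *lines*, and the *length* of a line is its number of cells. The two projections of $X$ are $X[x]$ and $X[y]$.

As in [14], a $k$-ary *dependency* is a first-order sentence $\delta(R)$, possibly with equality, about one $k$-ary relation. It gives an *atom* $\delta(\vec t)$ for each $\vec t\in\{x,y\}^k$. This atom holds in $X$ if $\delta$ holds for the set of values that $\vec t$ takes in $X$. A dependency is *domain-independent* if its truth depends only on the relation, and not on the universe containing it. For a set 𝒟 of dependencies, we always assume that $\delta$ can be computed from its atom.

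The logic FO²(∼,𝒟) is built from FO²-formulas $\alpha$ and the atoms of 𝒟, with the usual lax semantics:

- $X\models\alpha$ iff every cell of $X$ satisfies $\alpha$.
- $X\models{\sim}\varphi$ iff $X\not\models\varphi$.
- $X\models\varphi\land\psi$ iff $X\models\varphi$ and $X\models\psi$.
- $X\models\varphi\lor\psi$ iff $X=Y\cup Z$ for some $Y\models\varphi$ and $Z\models\psi$.
- $X\models\forall y\,\varphi$ iff $X[x]\times A\models\varphi$.
- $X\models\exists y\,\varphi$ iff $Y\models\varphi$ for some $Y$ with $Y[x]=X[x]$.

Quantifiers over $x$ are symmetric. The constancy atom ${=}(x)$ says that $|X[x]|\le1$. The dependence atom ${=}(x,y)$ says that every row has length at most 1. With these atoms and their mirror images we obtain TL², and D² is its ∼-free fragment.

We write $\mathcal A\models\varphi$ if $A^2\models\varphi$. For sentences this is the usual notion of truth, and other formulas are thereby read as their universal closures. SAT and VAL refer to this notion.

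We use the following abbreviations, where $\top$ is $x=x$ and $\bot$ is $x\neq x$.

| Notation | Definition | Meaning |
|---|---|---|
| $\varphi\sqcup\psi$ | ${\sim}({\sim}\varphi\land{\sim}\psi)$ | $\varphi$ or $\psi$ holds |
| $\mathsf E\alpha$ | ${\sim}\neg\alpha$ | some cell satisfies $\alpha$ |
| $\alpha\hookrightarrow\varphi$ | $\neg\alpha\lor(\alpha\land\varphi)$ | the subteam of all cells satisfying $\alpha$ satisfies $\varphi$ |
| $\Diamond\varphi$ | $\top\lor\varphi$ | some subteam satisfies $\varphi$ |

Note that $\hookrightarrow$ is available in D².

**Theorem 2.1** ([14, Section 4]). *Every satisfiable FO²(∼)-formula over a relational vocabulary has a finite model, and satisfiability is decidable.*

### Second-order logic

SO has the full semantics. We assume that it quantifies only over elements and relations.

**Theorem 2.2** ([18], [14, Section 3]). *Every sentence of FO(∼,𝒟), with any number of variables, can be effectively translated into an equivalent SO-sentence.*

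A satisfiability problem is *SO-complete* if it is many-one equivalent to SAT(SO). A validity problem is *SO-complete* if it is many-one equivalent to VAL(SO). The set VAL(SO) is $\Pi_2$-complete in the Lévy hierarchy [17], and so lies far beyond the analytical hierarchy. Theorem 2.2 provides the upper bounds for all our completeness results.

## 3 From SO to TL²: Expressive completeness

The current team is the only memory of a TL²-formula, and a quantifier erases one of its two coordinates. We therefore start with the team $A^2$ and record all choices by deleting cells. The main difficulty is to read the recorded data without having names for its elements.

Fix a finite vocabulary $\tau$. All constructions in this section are effective, and the only dependency atoms they use are ${=}(x)$ and ${=}(y)$.

### Counting cells and lines

For $k\ge0$ let

$$\mathrm{rows}_{\le k}:=\bot\lor\bigvee_{i=1}^k{=}(x),\qquad \mathrm{size}_{\le k}:=\bot\lor\bigvee_{i=1}^k\big({=}(x)\land{=}(y)\big).$$

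These formulas bound the number of non-empty rows and the number of cells. Define $\mathrm{cols}_{\le k}$ symmetrically, and let $\mathrm{loops}_{\le k}:=(x=y\hookrightarrow\mathrm{size}_{\le k})$. The variants with subscripts $\ge k$ and $=k$ are Boolean combinations of these.

The *$k$-profile* of a team consists of two multisets: the lengths of its rows with more than $k$ cells, and the lengths of its columns with more than $k$ cells.

**Lemma 3.1.** *There are formulas with the following meanings.*

1. $\mathrm{refl}$: *the team contains all loops.*
2. $\mathrm{miss}_k$, *for $1\le k\le|A|$: at least $k$ rows are empty.*
3. $\mathrm{prof}_p$: *the $k$-profile is $p$, where $p$ is a given profile with finitely many entries, all finite.*

*Proof.* The formula $\mathrm{tot}:={\sim}\exists x\,({=}(x)\land x\ne y)$ says that $X[y]=A$. Let $\mathrm{refl}:=(x=y\hookrightarrow\mathrm{tot})$ and

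$$\mathrm{miss}_k:={\sim}\forall y\,\Diamond\big(\mathrm{tot}\land(x\ne y\hookrightarrow\mathrm{cols}_{\le k-1})\big).$$

Suppose $X\neq\emptyset$. Loops in $X[x]\times A$ cover exactly the columns with index in $X[x]$, and every other column can be covered by a non-loop. So the formula after ∼ says that $|A\setminus X[x]|\le k-1$. If $X=\emptyset$, then $\mathrm{miss}_k$ holds, as required.

For $m,d\geq1$, the formula

$$\Diamond\big(\mathrm{rows}_{\le m}\land\mathrm{size}_{\ge md}\land{\sim}\Diamond({=}(x)\land\mathrm{size}_{\ge d+1})\big)$$

says that at least $m$ rows have length at least $d$. The same can be said of columns. A Boolean combination of finitely many such formulas gives $\mathrm{prof}_p$. ∎

### Reading a team

A relation is *semicomplete* if it contains $(a,b)$ or $(b,a)$ for all $a\ne b$. A *pattern* $\pi$ of size $k$ consists of a $\tau$-structure on $\{1,\dots,k\}$ and a reflexive semicomplete relation $Y_\pi$ on the same set. A *copy* of $\pi$ in a team $Y$ is an embedding $i\mapsto a_i$ of that structure into $\mathcal A$ which maps $Y_\pi$ into $Y$. The copy is *induced* if $Y$ has no further cells among the $a_i$.

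Let $\alpha_{ij}(x,y)$ be the atomic $\tau$-type of $(i,j)$ in $\pi$, including equality. By semicompleteness, the types $\alpha_{ij}$ with $(i,j)\in Y_\pi$ determine the $\tau$-structure.

To recognize a copy, we give its elements lines of different lengths. We then identify a cell by deleting it and checking which lines became shorter.

**Lemma 3.2.** *For every pattern $\pi$ of size $k$ there is a formula $\mathrm{has}_\pi$ with the following properties.*

1. *If $Y\models\mathrm{has}_\pi$, then $Y$ contains a copy of $\pi$.*
2. *Suppose that $Y$ contains a copy of $\pi$ with image $C$, and that each $a\in C$ is the index of a line with at least $4k$ cells outside $C^2$. Then $Y\models\mathrm{has}_\pi$.*

*Proof.* Put $d_i:=k+3i$ for $1\leq i\le k$, and fix $\sigma\in\{\text{row},\text{column}\}^k$. Let $p$ be the $k$-profile that has, for each $i$, one line of sort $\sigma_i$ and length $d_i$. Let $c_i$ be the length in $Y_\pi$ of the line of sort $\sigma_i$ with index $i$, and put $n:=|Y_\pi|+\sum_i(d_i-c_i)$.

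Obtain $p_i$ from $p$ by lowering $d_i$ by 1. For $i\ne j$, obtain $p_{ij}$ from $p$ as follows:

- lower $d_i$ by 2 if $\sigma_i$ is "row", and by 1 otherwise;
- lower $d_j$ by 2 if $\sigma_j$ is "column", and by 1 otherwise.

The formula $\mathrm{hook}:=\mathrm{size}_{=3}\land\mathrm{loops}_{=2}\land\mathrm{rows}_{\le2}\land\mathrm{cols}_{\le2}$ defines the teams $\{(u,u),(u,v),(v,v)\}$ with $u\ne v$. Let

$$\begin{aligned}
t_{ii}&:=(\mathrm{size}_{=1}\land\alpha_{ii})\lor(\mathrm{size}_{=n-1}\land\mathrm{prof}_{p_i}),\\
t_{ij}&:=\big(\mathrm{hook}\land(x\ne y\hookrightarrow\alpha_{ij})\big)\lor(\mathrm{size}_{=n-3}\land\mathrm{prof}_{p_{ij}})\qquad(i\ne j),\\
\mathrm{has}_\pi&:=\bigsqcup_\sigma\Diamond\Big(\mathrm{size}_{=n}\land\mathrm{prof}_p\land\bigwedge_{(i,j)\in Y_\pi}t_{ij}\Big).
\end{aligned}$$

For (1), let $Y'\subseteq Y$ witness one of the disjuncts. Let $\ell_i$ be its line of length $d_i$, and let $a_i$ be the index of $\ell_i$. The size constraints make the split in each test $t_{ij}$ disjoint. A line loses at most two cells in such a split. The $d_i$ are three apart and $d_i-2>k$, so the new profile determines how many cells each $\ell_i$ has lost.

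By $t_{ii}$, some loop of type $\alpha_{ii}$ lies on $\ell_i$ and on no other $\ell_j$. Hence this loop is $(a_i,a_i)$, and the $a_i$ are pairwise distinct.

Now let $\{(u,u),(u,v),(v,v)\}$ be the hook removed in $t_{ij}$. It meets both $\ell_i$ and $\ell_j$, so $\{a_i,a_j\}=\{u,v\}$. It has two cells in row $u$ and in column $v$, and one cell in column $u$ and in row $v$. The prescribed loss of $\ell_i$ therefore forces $a_i=u$. Thus $(a_i,a_j)$ is a cell of type $\alpha_{ij}$, and $i\mapsto a_i$ is a copy of $\pi$.

For (2), choose $\sigma$ according to the given lines. Let $Y'$ consist of the image of $Y_\pi$ and, for each $i$, of $d_i-c_i$ cells of the chosen line that lie outside $C^2$. The chosen lines have lengths $d_i$ in $Y'$, and every other line has at most $k$ cells. Removing the appropriate loop or hook passes each test. ∎

Lemma 3.2 detects cells that are present. The next lemma also detects absent cells.

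**Lemma 3.3.**

1. *If $|A|\geq2$, the reflexive semicomplete teams are defined by a formula $\mathrm{semi}$.*
2. *For every Boolean combination $\beta$ of existential first-order sentences over $\tau\cup\{X\}$, there are a number $N$ and a formula $\beta^\circ$ such that*
$$X\models\beta^\circ\iff(\mathcal A,X)\models\beta$$
*whenever $|A|\ge N$ and $X$ is reflexive and semicomplete.*

*Proof.* Define

$$\mathrm{sel}_{k,n}(\varphi):=\mathrm{miss}_k\lor\Big(\varphi\land\mathrm{loops}_{\le k}\land{\sim}\Diamond(\mathrm{rows}_{\le k}\land\mathrm{cols}_{\le k}\land\mathrm{loops}_{\ge k}\land\mathrm{size}_{\ge n+1})\Big).$$

Let $X$ be reflexive and $|A|\geq k$. We claim that $X$ satisfies this formula iff there are a $k$-element set $C$ and a team $Y\models\varphi$ such that

$$|X\cap C^2|\le n,\qquad X\cap(C\times A)\subseteq Y\subseteq X,\qquad\text{and the loops of }Y\text{ are those on }C.$$

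Indeed, suppose that $X=Z\cup Y$ is a witnessing split, and let $C$ index $k$ empty rows of $Z$. The rows of $X$ with index in $C$ lie entirely in $Y$, and they supply all $k$ permitted loops. A subteam of $Y$ with $k$ loops, at most $k$ non-empty rows and at most $k$ non-empty columns lies in $C^2$. So the last conjunct says that $|X\cap C^2|\le n$. For the converse, take $Z=X\setminus(C\times A)$.

For (1), take $\mathrm{semi}:=\mathrm{refl}\land{\sim}\mathrm{sel}_{2,2}(\top)$.

For (2), it suffices to express that a pattern $\pi$ of size $k$ has an induced copy. We use $\mathrm{sel}_{k,|Y_\pi|}(\mathrm{has}_\pi)$. If this formula holds, then $Y$ contains a copy of $\pi$. Its image is $C$ because of the loops, and it is induced in $X$ because $|X\cap C^2|\le|Y_\pi|$.

Conversely, let $C$ be the image of an induced copy, and let $Y$ consist of all cells of $X$ with a component in $C$. If $|A|\ge9k$, then by semicompleteness each $a\in C$ has at least $4k$ cells outside $C^2$ in its row or in its column. Lemma 3.2(2) applies. ∎

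### Set quantifiers

We store a set in the cells that link one element, a *register*, with the rest of the universe. Initially, both directions of each link are present. A quantifier deletes one direction, and semicompleteness protects the remaining one.

Let $r\ge4$ and $m:=2r$. An *$r$-frame* in $\mathcal A$ consists of distinct elements $e_1,\dots,e_m$ and a relation $T$. Write $O:=A\setminus\{e_1,\dots,e_m\}$. We require that $T$ contains exactly one of $(a,b)$ and $(b,a)$ whenever $a\in O$, $b\in O\cup\{e_{r+1},\dots,e_m\}$ and $a\neq b$, and that it contains no other pairs. The elements $e_1,\dots,e_r$ are the registers. The frame also determines the relation $S:=\{(e_j,e_{r+j})\mid j\le r\}$, which gives each register a *substitute*.

Let $0\le i\le r$ and $P_1,\dots,P_i\subseteq O$. The *position of level $i$* with these data is the team consisting of:

- all loops and all pairs in $T$;
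- all $(e_p,e_q)$ with $p\ne q+1$;
- for $j\le i$, the cells $(e_j,a)$ with $a\in P_j$ and the cells $(a,e_j)$ with $a\in O\setminus P_j$;
- for $i<j\le r$, both $(e_j,a)$ and $(a,e_j)$ for all $a\in O$.

Positions are reflexive and semicomplete. Let $\mathrm{key}(z_1,\dots,z_m)$ be the quantifier-free formula saying that the $z_p$ are distinct and that $Xz_pz_q$ holds iff $p\ne q+1$.

**Lemma 3.4.**

1. *In a position, $\mathrm{key}$ is satisfied by $\vec e$ and by no other tuple.*
2. *On all sufficiently large structures, the positions of level $i$ are defined by a formula $\mathrm{pos}_i$.*
3. *Let $X$ be a position of level $i-1$. The positions of level $i$ contained in $X$ are exactly those with the same frame, the same $P_1,\dots,P_{i-1}$, and an arbitrary $P_i\subseteq O$.*

*Proof.* Call distinct $a,b$ *doubly linked* if both $(a,b)$ and $(b,a)$ are cells. Each entry of a tuple satisfying $\mathrm{key}$ is doubly linked to at least $m-3>r$ elements. An element of $O$ is doubly linked to at most $r$ elements. So such a tuple enumerates $\{e_1,\dots,e_m\}$. The absent cells on this set form a directed path, which fixes the order. This proves (1).

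By (1), a reflexive semicomplete team is a position of level $i$ iff some tuple satisfies $\mathrm{key}$ and every such tuple $\vec z$ has the following property: each $u\notin\vec z$ is doubly linked to exactly $z_{i+1},\dots,z_r$. This is the conjunction of an existential and a universal sentence, so (2) follows from Lemma 3.3.

For (3), the listed positions are clearly contained in $X$. Conversely, let $Y\subseteq X$ be a position of level $i$. Elements doubly linked in $Y$ are doubly linked in $X$. So the key tuple of $Y$ enumerates $\{e_1,\dots,e_m\}$. On this set, $X$ and $Y$ have equally many cells and hence agree, so the two key tuples coincide. Wherever $X$ has just one of $(a,b)$ and $(b,a)$, the semicomplete team $Y$ retains it. Thus $T$ and $P_1,\dots,P_{i-1}$ are unchanged. ∎

**Lemma 3.5.** *For every MSO-sentence $\varphi$ over $\tau\cup\{T,S\}$ there are numbers $r,N$ and a TL²-formula $\varphi^*$ over $\tau$ such that, whenever $|A|\ge N$,*

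$$\mathcal A\models\varphi^*\iff(\mathcal A,T,S)\models\varphi\text{ for some }r\text{-frame}.$$

*Proof.* Replace element variables by singleton sets and move the set quantifiers to the front. This gives an equivalent sentence $Q_1P_1\cdots Q_rP_r\,\beta$, where $\beta$ is a Boolean combination of existential first-order sentences. By adding dummy quantifiers we may assume $r\geq 4$.

We represent a subset of $A$ by its intersection with $O$, which is stored in the position, and by the set $J\subseteq\{1,\dots,m\}$ of indices of the $e_p$ it contains, which is stored in the formula.

Fix $J_1,\dots,J_r$. In a position of level $r$, the $j$-th set is defined with parameters $\vec z=\vec e$ by

$$(u\notin\vec z\land Xz_ju)\lor\bigvee_{p\in J_j}u=z_p.$$

The relations $T$ and $S$ also have quantifier-free definitions with these parameters. Replace each existential sentence $\exists\vec u\,\gamma$ in $\beta$ by $\exists\vec z\,\exists\vec u\,(\mathrm{key}(\vec z)\land\gamma')$, where $\gamma'$ results from inserting the definitions. By Lemmas 3.3 and 3.4(1), we obtain a formula $F_r(J_1,\dots,J_r)$ that evaluates $\beta$ on positions of level $r$.

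For $i=r,\dots,1$ and $\vec J=(J_1,\dots,J_{i-1})$ define

$$F_{i-1}(\vec J):=\begin{cases}\bigsqcup_J\Diamond\big(\mathrm{pos}_i\land F_i(\vec J,J)\big)&\text{if }Q_i=\exists,\\[2pt] \bigwedge_J{\sim}\Diamond\big(\mathrm{pos}_i\land{\sim}F_i(\vec J,J)\big)&\text{if }Q_i=\forall.\end{cases}$$

By Lemma 3.4(3) and downward induction, $F_i$ evaluates $Q_{i+1}P_{i+1}\cdots Q_rP_r\,\beta$ on positions of level $i$. Take $\varphi^*:=\Diamond(\mathrm{pos}_0\land F_0)$, and let $N\geq 2r$ exceed the finitely many size bounds used. ∎

### From sets to relations

**Lemma 3.6.** *There is a first-order formula $\rho(u,v,w)$, over $T$, $S$ and finitely many set variables, with the following property. For every infinite $A$ and every $r\geq4$, some $r$-frame and some values of the set variables make $\rho$ the graph of an injection $A^2\to A$.*

*Proof.* Let $\kappa:=|A|$ and choose $\vec e$. Partition the non-registers into five sets $B_0,\dots,B_4$ of size $\kappa$, with all substitutes in $B_0$. Indices are read modulo 5.

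Between two different parts, $T$ can be chosen freely. The ten sets $\{i,i+1\}$ and $\{i,i+2\}$ are distinct. So $T$ can encode any two partial functions $f,g$ on the non-registers with $f(B_i)\subseteq B_{i+1}$ and $g(B_i)\subseteq B_{i+2}$. For $a\in B_i$ and $b\in B_{i+1}$, put $(a,b)\in T$ if $f(a)=b$, and $(b,a)\in T$ otherwise. Treat $g$ likewise. Then $f$ and $g$ are definable from $T$ and the $B_i$.

Let $\bar u$ be the substitute of $u$ if $u$ is a register, and let $\bar u:=u$ otherwise. For each $(u,v)\in A^2$, choose $j,l\in\{1,\dots,5\}$ with $\bar u\in B_j$ and $\bar v\in B_{l+2}$. Reserve distinct elements $w\in B_0$ and

$$f(w),\dots,f^{j-1}(w),\qquad g(w),f(g(w)),\dots,f^{l-1}(g(w))$$

in the appropriate parts, thereby defining $f$ and $g$ along these two paths. Complete the paths by setting $f^j(w):=\bar u$ and $f^l(g(w)):=\bar v$.

Since $\kappa^2=\kappa$, different pairs can use disjoint sets of reserved elements. The functions are defined only on reserved elements, and at most once on each, so no conflict arises.

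Use 100 further set variables to mark each $w$ with $j$, with $l$, and with two bits telling whether $u$ and $v$ are registers. The formula $\rho(u,v,w)$ says that $w$ is marked and that following $f$, $g$ and, where required, $S^{-1}$ according to the mark leads to $u$ and $v$. It does not depend on $r$. ∎

**Lemma 3.7.** *Every finite $\tau$-structure is definable up to isomorphism in TL².*

*Proof.* Let its universe be $\{1,\dots,n\}$, and let $\alpha_{ij}$ be the atomic type of $(i,j)$. Let $p$ be the 0-profile of the order $\le$, in which row $i$ has length $n+1-i$ and column $j$ has length $j$. Let $p_{ij}$ result from lowering these two lengths by one. Take

$$\mathrm{size}_{=n^2}\land\Diamond\Big(\mathrm{prof}_p\land\bigwedge_{i\le j}\big((\mathrm{size}_{=1}\land\alpha_{ij})\lor\mathrm{prof}_{p_{ij}}\big)\Big).$$

The given structure satisfies this formula, with $\le$ as the subteam. In any model we have $|A|=n$. Let $a_i$ index the row of length $n+1-i$ in the witnessing subteam, and let $b_j$ index the column of length $j$. The conjunct for $(i,j)$ says that $(a_i,b_j)$ has type $\alpha_{ij}$. In particular $a_i=b_i$, so $i\mapsto a_i$ is an isomorphism. ∎

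**Theorem 3.8.** *Let $\tau$ consist of equality and of unary and binary predicates.*

1. *Every MSO-sentence over $\tau$ is equivalent to a TL²-sentence over $\tau$.*
2. *For every SO-sentence $\chi$ over $\tau$ there is a TL²-sentence over $\tau$ whose models are exactly the infinite models of $\chi$.*

*Both translations are effective. In particular, TL² and SO define the same classes of infinite $\tau$-structures.*

*Proof.* For (1), apply Lemma 3.5 to a sentence that mentions neither $T$ nor $S$. The formula $\mathrm{size}_{\ge N^2}$ tests whether $|A|\ge N$, and Lemma 3.7 handles the finitely many smaller structures.

For (2), note that an injection $A^2\to A$ yields an injection $A^n\to A$ for every $n$ by iteration. Let $\chi^\rho$ be the MSO-formula in which every relation variable of $\chi$ is replaced by a set of codes of tuples, with $\rho$ as the pairing function. Let $\varphi$ say that there are values of the set variables of $\rho$ for which $\rho$ defines an injection $A^2\to A$ and $\chi^\rho$ holds.

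If $|A|\ge2$ and some frame satisfies $\varphi$, then $A$ is infinite and $\mathcal A\models\chi$. Conversely, by Lemma 3.6, every infinite model of $\chi$ has an $r$-frame satisfying $\varphi$, for every $r\geq4$. So $\mathrm{size}_{\ge N^2}\land\varphi^*$ is as required. The last statement follows with Theorem 2.2. ∎

**Corollary 3.9.** *SAT(TL²) and VAL(TL²) are SO-complete, already over the vocabulary $\{=\}$.*

*Proof.* Given an SO-sentence $\chi$, let $\chi'$ say that some non-empty subset of the universe carries relations satisfying $\chi$. Then $\chi'$ is over $\{=\}$, and it has an infinite model iff $\chi$ is satisfiable. Apply Theorem 3.8(2). Validity is dual to satisfiability by means of ∼. ∎

For predicates of higher arity, one needs only as many variables as it takes to write an atom with distinct arguments.

**Corollary 3.10.** *Over a relational vocabulary of maximal arity $n\ge2$, the $n$-variable fragment of TL and SO define the same classes of infinite structures.*

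*Proof.* Only Lemma 3.2 has to be changed. For each test $t_{ij}$ with $i\ne j$ and each tuple $(h_3,\dots,h_n)$ of elements of the pattern, quantify $z_3,\dots,z_n$ existentially and require ${=}(z_s)$ for each $s$. Force $z_s=a_{h_s}$ by the conjunct $x=z_s\hookrightarrow\mathrm{size}_{=d_{h_s}}$, with $y$ in place of $x$ if $\sigma_{h_s}$ is "column". Then apply $t_{ij}$ with the atomic type of $(i,j,h_3,\dots,h_n)$ in place of $\alpha_{ij}$.

The constant variables do not affect the counting formulas. By semicompleteness, these tests and the tests $t_{ii}$ cover all tuples of length at most $n$. ∎

## 4 From TL² to FO²(∼,𝒟): A dichotomy

The *kind* of a team is the pair of truth values of $\mathsf E(x=y)$ and $\mathsf E(x\ne y)$. An atom is *trivial* if it takes the same value on any two finite teams of the same kind. A domain-independent dependency is *trivial* if all its atoms are.

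For example, the teams $\{(a,b)\}$ and $\{(a,b),(b,a)\}$ with $a\neq b$ show that constancy, inclusion and exclusion [5], and independence [7] are non-trivial.

We show that every non-trivial atom defines constancy with the help of one unary predicate $P$. This suffices, since dependence reduces to constancy (cf. [1]):

$${=}(x,y)\equiv{\sim}\Diamond\big({=}(x)\land{\sim}{=}(y)\big).$$

In this section, $O$ denotes $A\setminus P^{\mathcal A}$.

**Lemma 4.1.** *Let $\delta$ be a non-trivial domain-independent dependency. There are a sentence $\mathrm{Ax}$ and a formula $\mathrm{big}(x)$ of FO²(∼,δ) over $\{=,P\}$ with the following properties.*

1. *For every model of $\mathrm{Ax}$ there is a finite $k$ with $1\le k<|O|$ such that, for all teams with $X[x]\subseteq O$, we have $X\models\mathrm{big}(x)$ iff $|X[x]|>k$.*
2. *Every sufficiently large set, finite or infinite, is the set $O$ of a model of $\mathrm{Ax}$ with $|P^{\mathcal A}|\le1$.*

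*Proof.* Let $\theta$ be a non-trivial atom of $\delta$. It expresses a domain-independent first-order property of $X$. A *one-row team* is a team with exactly one non-empty row. Each of the three kinds of non-empty teams contains one-row teams.

*Case 1: $\theta$ takes the same value on any two one-row teams of the same kind.* Let $\theta'$ say that the team is non-empty and that the value of $\theta$ differs from its value on the one-row teams of the same kind. This is a Boolean combination of $\theta$, $\mathsf E(x=y)$ and $\mathsf E(x\ne y)$. It fails on all teams with at most one non-empty row. By non-triviality, it holds on some finite team $F$.

Put $\mathrm{big}(x):=\forall y\,\Diamond\theta'$. As a property of $V=X[x]$, this formula is preserved under supersets and under permutations of $A$. It fails if $|V|\le1$, and it holds if $V$ is large enough for $V^2$ to contain an isomorphic copy of $F$. So the sentence $\mathrm{Ax}:=\forall x\,\neg Px\land\forall x\,\mathrm{big}(x)$ has both properties.

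*Case 2: otherwise.* All one-row teams consisting of a single loop are isomorphic. Hence $\theta$ is non-constant on the teams $\{a\}\times V$ or on the teams $\{a\}\times(V\cup\{a\})$, where $V$ ranges over non-empty sets not containing $a$. Accordingly, let $\gamma$ be $Px\land\neg Py$ or $Px\land(\neg Py\lor x=y)$. Put

$$u(x):=\forall y\,\big((x=y\lor Py)\hookrightarrow\forall x\,(\gamma\hookrightarrow\theta)\big).$$

If $V=X[x]$ is a non-empty subset of $O$, then $u(x)$ evaluates $\theta$ on $P^{\mathcal A}\times V$, with the loops on $P^{\mathcal A}$ added in the second variant. By domain independence and the Ehrenfeucht–Fraïssé game, there is a number $q$ such that, for fixed $P^{\mathcal A}$, the result depends only on $\min(|V|,q)$. Define

$$\mathrm{big}(x):=\Diamond(\mathsf E\top\land u(x))\land\Diamond(\mathsf E\top\land{\sim}u(x)),\qquad \mathrm{Ax}:=\forall x\,(\neg Px\hookrightarrow\mathrm{big}(x)).$$

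Thus $\mathrm{big}(x)$ says that $u$ takes both values on non-empty subsets of $V$. In a model of $\mathrm{Ax}$, let $k+1$ be the least size at which the value of $u$ differs from its value on singletons. This gives (1). Property (2) holds with $|P^{\mathcal A}|=1$ and $|O|\ge q$. ∎

The threshold $k$ may depend on the model. The next formula works for all thresholds at once. It rests on the fact that a single row contains at most one loop.

**Lemma 4.2.** *Let $\mathrm{big}(y)$ result from exchanging $x$ and $y$ in $\mathrm{big}(x)$, and let*

$$\mathrm{two}(x):=\forall y\,\Big(\neg Py\hookrightarrow\Diamond\big(\mathrm{big}(y)\land\big(x=y\lor(\mathsf E(x=y)\land{\sim}\mathrm{big}(y))\big)\big)\Big).$$

*In every model of $\mathrm{Ax}$, a team with $X[x]\subseteq O$ satisfies $\mathrm{two}(x)$ iff $|X[x]|\ge2$.*

*Proof.* The formula says that some $Y\subseteq X[x]\times O$ has more than $k$ non-empty columns, and that one can reduce this number to at most $k$ by deleting loops while keeping at least one loop. This requires two loops in $Y$, so $|X[x]|\ge2$.

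Conversely, let $a,b\in X[x]$ be distinct. Choose $K\subseteq O\setminus\{a,b\}$ of size $k-1$. Take $Y:=\{(a,a),(b,b)\}\cup(\{a\}\times K)$, and delete $(b,b)$. ∎

**Theorem 4.3.** *Let 𝒟 be a set of domain-independent dependencies, and let the vocabulary contain a unary and a binary predicate.*

1. *If every member of 𝒟 is trivial, then FO²(∼,𝒟) and FO²(∼) are equally expressive on finite structures, and finite satisfiability of FO²(∼,𝒟) is decidable.*
2. *Otherwise, satisfiability and validity of FO²(∼,𝒟) are SO-complete, already over $\{=,P\}$, and finite satisfiability is undecidable.*

*Proof.* In case (1), each atom is equivalent on finite teams to a Boolean combination of $\mathsf E(x=y)$ and $\mathsf E(x\ne y)$. This combination is computed by evaluating the atom on one team of each kind. Theorem 2.1 then gives decidability.

In case (2), let $\psi$ be a TL²-sentence not containing $P$. We may assume that its dependency atoms are constancy atoms and that its first-order subformulas have been decomposed into literals. Make the following replacements, for $v\in\{x,y\}$:

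- $\exists v\,\vartheta$ becomes $\exists v\,(\neg Pv\land\vartheta)$;
- $\forall v\,\vartheta$ becomes $\forall v\,(\neg Pv\hookrightarrow\vartheta)$;
- ${=}(v)$ becomes ${\sim}\mathrm{two}(v)$.

Call the result $\psi'$, and put $\hat\psi:=\mathrm{Ax}\land\big((\neg Px\land\neg Py)\hookrightarrow\psi'\big)$. By Lemma 4.2 and induction, a model of $\mathrm{Ax}$ satisfies $\hat\psi$ iff its substructure on $O$ satisfies $\psi$.

The sentences $\psi$ from Corollary 3.9 have only infinite models. By Lemma 4.1(2), such a $\psi$ is satisfiable iff $\hat\psi$ is. This proves SO-hardness of satisfiability, and validity is dual.

For finite satisfiability, let $\alpha$ be a first-order sentence with one binary predicate. By Theorem 3.8(1), some TL²-sentence $\psi$ says that a non-empty subset induces a model of $\alpha$. If $\alpha$ has a finite model, then $\psi$ has arbitrarily large finite models, so $\hat\psi$ has a finite model. Conversely, a finite model of $\hat\psi$ contains a finite model of $\alpha$. Undecidability follows from Trakhtenbrot's theorem [16]. ∎

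If the atoms are determined by the kind on infinite teams as well, then the proof of (1) applies to all structures, and satisfiability is decidable.

For the standard atoms, the predicate $P$ is unnecessary.

**Corollary 4.4.** *Let $\delta$ be constancy, inclusion, exclusion or independence. Then FO²(∼,δ) and SO define the same classes of infinite structures.*

*Proof.* On one-row teams, ${=}(x)$ and $x\perp y$ always hold, $x\subseteq y$ holds iff there is a loop, and $x\mid y$ holds iff there is none. So Case 1 of Lemma 4.1 applies, and every infinite structure satisfies $\mathrm{Ax}$ with $P$ empty. Replace $Pv$ by $v\neq v$ in Lemma 4.2, and apply Theorem 3.8. ∎

## 5 From SO to D²: Lower bounds for validity

We now drop Boolean negation, and allow infinitely many unary and binary predicates. A disjunction of D²-sentences is false iff every disjunct is false. A countermodel can therefore be made to satisfy any finite list of conditions whose *violations* are expressible in D². All FO²-sentences are such conditions, and we need three more.

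Fix finitely many unary predicates, called *sorts*. A structure is *sorted* if the sorts are non-empty and pairwise disjoint. This is an FO²-condition.

**Lemma 5.1.** *Let $B_1,B_2,B_3$ be distinct sorts, and let $\alpha,\beta,\alpha_{ij}$ be quantifier-free formulas in two variables. For each condition below there is a D²-sentence that is true in a sorted structure iff the condition fails.*

- **(A1)** *There are no $b_1\in B_1$, $b_2\in B_2$, $b_3\in B_3$ with $\alpha_{ij}(b_i,b_j)$ for all $i<j$.*
- **(A2)** *For all $b_1\in B_1$ and $b_2\in B_2$ there is $c$ with $\alpha(c,b_1)$ and $\beta(c,b_2)$.*
- **(A3)** *For every partial function $h$ from $B_1$ to $A$ whose graph satisfies $\alpha$, there is $c\in B_2$ with $\beta(c,h(b))$ for all $b\in\operatorname{dom}h$.*

*Proof.* For (A1), let

$$\begin{aligned}
\mathrm{out}_i&:=\exists y\,({=}(y)\land B_iy\land x\ne y),\\
\mathrm{link}_{ij}&:=\forall y\,\Big(\big((B_ix\land\neg\alpha_{ij}(x,y))\lor(B_jx\land x=y)\big)\hookrightarrow{=}(y,x)\Big),
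\end{aligned}$$

and take $\forall x\,\big(\bigwedge_i\mathrm{out}_i\lor\bigwedge_{i<j}\mathrm{link}_{ij}\big)$.

The formula $\mathrm{out}_i$ says that some element of $B_i$ is not a value of $x$. So in a witnessing split, the second team has an $x$-value $b_i\in B_i$ for each $i$. If $\alpha_{ij}(b_i,b_j)$ failed, then both $(b_i,b_j)$ and $(b_j,b_j)$ would satisfy the guard of $\mathrm{link}_{ij}$, contradicting ${=}(y,x)$.

Conversely, given a triple that violates (A1), let the second team consist of the rows $b_1,b_2,b_3$, and the first team of all other rows. The guard of $\mathrm{link}_{ij}$ then selects $(b_j,b_j)$ and some cells of row $b_i$ other than $(b_i,b_j)$. Hence ${=}(y,x)$ holds.

For (A2), take

$$\forall x\,\Big(\exists y\,({=}(y)\land B_1y\land\neg\alpha(x,y))\lor\exists y\,({=}(y)\land B_2y\land\neg\beta(x,y))\Big).$$

As the sorts are non-empty, this says that for some $b_1\in B_1$ and $b_2\in B_2$, every $c$ satisfies $\neg\alpha(c,b_1)$ or $\neg\beta(c,b_2)$.

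For (A3), take

$$\forall x\,\Big(B_2x\hookrightarrow\exists y\,\big(\neg\beta(x,y)\land\exists x\,(B_1x\land\alpha(x,y)\land{=}(x,y))\big)\Big).$$

If this holds, the innermost team is the graph of a partial function $h$ from $B_1$ that satisfies $\alpha$. Every $c\in B_2$ has some $d$ in the range of $h$ with $\neg\beta(c,d)$, so (A3) fails. Conversely, suppose that $h$ violates (A3). For each $c\in B_2$ choose $b_c\in\operatorname{dom}h$ with $\neg\beta(c,h(b_c))$. The teams $\{(c,h(b_c))\mid c\in B_2\}$ and $\{(b_c,h(b_c))\mid c\in B_2\}$ witness the two quantifiers. ∎

Consider structures with sorts $U,Q,W$ and a relation $E\subseteq W\times Q$. Such a structure is *full* if every subset of $Q$ has the form $\{q\mid E(w,q)\}$ for some $w\in W$. The next lemma is a form of Hintikka's reduction [9], arranged so that no atom has two arguments of the same sort.

**Lemma 5.2.** *From an SO-sentence $\chi$ one can compute an equality-free first-order sentence $\chi^+$ with sorts $U,Q,W$ such that $\chi$ is satisfiable iff $\chi^+$ has a full model. All atoms of $\chi^+$ are binary and relate two different sorts.*

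*Proof.* We may assume that all relation symbols of $\chi$ are quantified and have the same arity $k\geq1$. Introduce relations $\pi_1,\dots,\pi_k\subseteq Q\times U$. Let $u\approx u'$ abbreviate $\forall q\bigwedge_i(\pi_i(q,u)\leftrightarrow\pi_i(q,u'))$. The sentence $\chi^+$ is the conjunction of

$$\forall q\,\forall u\,\forall u'\bigwedge_i\big(\pi_i(q,u)\land\pi_i(q,u')\to u\approx u'\big),\qquad\forall u_1\cdots\forall u_k\,\exists q\bigwedge_i\pi_i(q,u_i),$$

and the following translation of $\chi$. Element variables range over $U$, and equality becomes $\approx$. A relation variable $R$ becomes a variable $w_R$ of sort $W$, and $R\vec u$ becomes $\exists q\,(E(w_R,q)\land\bigwedge_i\pi_i(q,u_i))$.

In a model of the two axioms, each $q$ codes at most one $k$-tuple over $U/{\approx}$, and every such tuple has a code. If the model is full, the elements of $W$ therefore define exactly the $k$-ary relations on $U/{\approx}$. So $\chi^+$ implies that $U/{\approx}$ satisfies $\chi$. Conversely, given a model $U$ of $\chi$, take $Q=U^k$ with its projections, and let $W$ be the power set of $Q$. ∎

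**Lemma 5.3.** *From $\chi^+$ one can compute a finite list $\Gamma$ of FO²-sentences and conditions (A1)–(A3) such that $\Gamma$ has a sorted model iff $\chi^+$ has a full model.*

*Proof.* We first enforce fullness. Add sorts $K_0,K_1$ and binary predicates $L,H$, with the following conditions.

1. Every $q\in Q$ has an $L$-successor in $K_0$ and one in $K_1$.
2. For $w\in W$, $q\in Q$ and $c\in K_i$ with $L(q,c)$ and $H(w,c)$, the atom $E(w,q)$ is true if $i=1$ and false if $i=0$.
3. For every partial function $h\subseteq L$ on $Q$ there is $w\in W$ with $H(w,h(q))$ for all $q\in\operatorname{dom}h$.

Condition 1 is in FO², condition 2 consists of two instances of (A1), and condition 3 is an instance of (A3).

Given $Z\subseteq Q$, choose an $L$-successor $h(q)\in K_1$ for $q\in Z$ and an $L$-successor $h(q)\in K_0$ for $q\notin Z$. Conditions 2 and 3 then yield an element $w$ that codes $Z$. Conversely, a full structure satisfies 1–3 when extended as follows: $K_i=Q\times\{i\}$, the $L$-successors of $q$ are $(q,0)$ and $(q,1)$, and $H(w,(q,i))$ holds iff $i$ is the truth value of $E(w,q)$.

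Next write $\chi^+$ in prenex form with variables $v_1,\dots,v_n$ and matrix $\mu$. Let $G_i\in\{U,Q,W\}$ be the sort of $v_i$. Add sorts $N_0,\dots,N_n$, binary predicates $C,V_1,\dots,V_n$, and a unary predicate $I_\gamma$ for each atom $\gamma$ of $\mu$. An element of $N_i$ stands for a play of length $i$ in the evaluation game. Impose the following conditions.

4. If $v_i$ is existential, then for every $t\in N_{i-1}$ there are $t'\in N_i$ and $a\in G_i$ with $C(t,t')$ and $V_i(t',a)$.
5. If $v_i$ is universal, then for all $t\in N_{i-1}$ and $a\in G_i$ there is $t'\in N_i$ with $C(t,t')$ and $V_i(t',a)$.
6. For $j<i$, $t\in N_{i-1}$, $t'\in N_i$ and $a\in G_j$: if $C(t,t')$ and $V_j(t,a)$, then $V_j(t',a)$.
7. For each atom $\gamma=R(v_i,v_j)$ and all $t\in N_n$, $a\in G_i$, $b\in G_j$: if $V_i(t,a)$ and $V_j(t,b)$, then $I_\gamma(t)\leftrightarrow R(a,b)$.
8. Every $t\in N_n$ satisfies $\mu$ with each atom $\gamma$ replaced by $I_\gamma(t)$.

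Conditions 4 and 8 are in FO², and condition 5 is of the form (A2). Conditions 6 and 7 are conjunctions of instances of (A1). For 7, this uses $G_i\ne G_j$.

In a sorted model of 4–8, the verifier wins the evaluation game of $\chi^+$. She starts with any $t_0\in N_0$. After the moves $a_1,\dots,a_i$, she maintains an element $t_i\in N_i$ with $V_j(t_i,a_j)$ for all $j\le i$, which is possible by 4–6. By 7 and 8, the final tuple satisfies $\mu$.

Conversely, given a model of $\chi^+$, fix a winning strategy. Let $N_i$ be the set of plays of length $i$ that follow it. Let $C$ be extension by one move, let $V_j$ give the $j$-th move, and let $I_\gamma$ record the truth of $\gamma$ at the end of a play. Then 4–8 hold. ∎

### Completeness results

**Theorem 5.4.** *VAL(D²) is SO-complete.*

*Proof.* Given an SO-sentence $\chi$, apply Lemmas 5.2 and 5.3 to $\neg\chi$. Let $\psi$ be the disjunction of the following D²-sentences: the statement that the structure is not sorted, the negations of the FO²-sentences in $\Gamma$, and the sentences of Lemma 5.1 for the other members of $\Gamma$.

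A structure falsifies $\psi$ iff it is a sorted model of $\Gamma$. Hence $\psi$ is valid iff $\chi$ is valid. The converse reduction is given by Theorem 2.2. ∎

**Corollary 5.5.** *Validity is SO-complete for IF² and for two-variable conditional independence logic.*

*Proof.* Every D²-sentence has an effectively computable equivalent in IF² [11]. Dependence atoms are conditional independence atoms in the same variables; for instance, ${=}(x,y)$ is $y\perp_xy$ [7]. Both logics translate effectively into SO [7, 18]. ∎

## 6 Conclusion

On infinite structures with unary and binary predicates, the restriction to two variables does not reduce the expressive power of team logic (Theorem 3.8). The decidability of FO²(∼) is an isolated phenomenon, since every domain-independent dependency that adds anything on finite structures leads to the complexity of full second-order logic (Theorem 4.3). For validity, the dependence atom reaches this complexity even without negation (Theorem 5.4).

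Two questions are left open. First, Theorem 4.3 classifies finite satisfiability for all domain-independent dependencies, but it does not settle unrestricted satisfiability for those that are trivial on finite teams and distinguish infinite teams of the same kind. An example is "the team is an infinite dense linear order". Dependencies that refer to the surrounding universe are not covered either.

Second, on finite structures TL² lies between MSO and second-order logic with binary relation variables. We do not know its exact expressive power there.
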